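# The glass-forming ideal gas of crosses is asymptotically fragile

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Newtonian dynamics of nonrotating, infinitely thin three-dimensional crosses at high number density $\rho$. Simulations classified this ideal gas as a strong glass former, and found a large dynamical length scale that the small clusters of mobile particles could not explain. We prove that the entangled crosses form a network that is locally rigid up to translations and dilations, with a strain tolerance of at most order $1/\rho$. Three results follow. A periodic system of side less than $e^{c\rho}$ is, with high probability, arrested forever, and this exponential scale is optimal. In a system of any size, a typical cross keeps its neighbors for a time of at least $\exp(e^{c\rho})$. At that time the bulk running diffusion coefficient is doubly exponentially small. The model thus has an exponentially growing dynamical length without any static correlation, and its Arrhenius law cannot persist at high density.

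## I. Introduction

How slow can a fluid become if its structure never changes? Models with trivial thermodynamics allow this question to be asked cleanly. Van Ketel, Das, and Frenkel [1] introduced such a model with ordinary Newtonian dynamics. Its particles are crosses of three perpendicular segments, which have no volume but cannot pass through each other.

Charbonneau, Das, and Frenkel [2] simulated the model in detail. They measured $D\sim e^{-0.42\rho}$ for $5<\rho\le20$, attributed this law to the opening of a cavity of fixed volume, and classified the system as a strong glass former. They also found that mobile clusters are small, whereas the four-point susceptibility has a marked system-size dependence. They left the origin of this large length open, noting a resemblance to elastic relaxation, and pointed out the interest of a *fragile* model with equally trivial statics.

The available theories of uncrossable segments are approximate. They treat needles with fixed centers [3] and translating rods [4]. The closest is the dynamic mean-field theory of Sussman and Schweizer [5], which predicts that crosses localize above a finite density. Rigorous results are available for lattice gases with imposed kinetic rules. In the Kob–Andersen model, Toninelli, Biroli, and Fisher [6] identified a rapidly growing size below which finite systems are not ergodic, and super-Arrhenius bounds on transport have been proved [7,8]. We know of no such bounds for crosses.

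Here we show that the crosses are themselves a fragile model. The size $\xi$ below which they are completely arrested and the lifetime $\tau$ of a typical cage satisfy

$$
e^{c\rho}\le \xi\le e^{C\rho},\qquad \tau\ge \exp(e^{c\rho})
$$

at large density. It is classical that convex and star-shaped bodies can be separated by dilating their positions [9], even though simpler motions may be blocked [10]. We show that dense crosses have essentially no other way to disentangle. A substantial dilation must extend over an exponentially large region, and the ideal-gas statistics make this doubly exponentially rare.

Section II defines the model and the tools. Section III A establishes local rigidity. Sections III B, III C, and III D treat the dynamical length, the cage lifetime, and diffusion. Section IV discusses the scope of the results, and the Appendix proves the main geometric estimate.

## II. Model and technique

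There are $N=\rho L^3$ crosses in a periodic cube of side $L\ge4\sigma$. Cross $i$ has three arms of length $\sigma$, joined at their midpoints and directed along a fixed right-handed orthonormal frame $(e_i^1,e_i^2,e_i^3)$. In equilibrium the centers and frames are independent and uniform, and the velocities are Maxwellian. Collisions are elastic and do not rotate the frames. The theorems are stated in units where $\sigma$, the mass, and the thermal energy equal one.

We use unwrapped positions $r_i(t)$, include periodic images, and write $x_i=r_i(0)$ and $r_{ij}=r_j-r_i$. Removing the center-of-mass velocity, as in Ref. [2], leaves $r_{ij}(t)$ unchanged and only lowers the mean-square displacement.

Two arms with centers $x,x'$ and directions $e,f$ have the signed *gap* $(e\times f)\cdot(x'-x)$. They *face* each other if their common perpendicular meets the interior of both. This is guaranteed when

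$$
|x'-x|<\tfrac12\sigma\,|e\times f| . \tag{1}
$$

A continuous motion of the centers is *admissible* if no gap takes both signs during a time interval in which its two arms face each other.

The Newtonian dynamics is a billiard with flat walls, defined for almost every initial state [11]. We use only that its trajectories are admissible and that it preserves the equilibrium distribution.

**Units and constants.** Fix an accuracy $0<\delta<1$. In the proofs we change the unit of length to a mesh size $a\in[a_0/2,a_0]$, chosen so that $L/a$ is a power of two, and we keep the unit of velocity. Here $a_0\le\delta\sigma/2$ is a small constant independent of $\rho$. In mesh units $\sigma$ is therefore as large a constant as we need. Points of $\mathbb Z^3$ are called *sites*, and $B(k,r)$ is the ball of radius $r$ about $k$. Constants, including those in $O(\cdot)$, may depend on $\delta$ but not on $\rho$, $L$, or $t$. The density is always assumed sufficiently large.

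**Poisson statistics.** We tag cross 1. The other crosses have density $\bar\rho=(N-1)/L^3$ in mesh units, which is within constant factors of $\rho$. Static probabilities can be estimated for a Poisson process of this density. For an event depending on a region of volume $v\ge1$, returning to fixed $N$ costs at most a factor $C(\bar\rho v)^{1/2}$. Indeed, conditioning on the total number costs at most $C\sqrt N$, and only a constant if $v\le L^3/2$. This factor is absorbed in all the bounds below.

**Two standard estimates.** Besides Chernoff bounds we use the following.

* *Bounded differences* [12]. Suppose a function of $n$ independent variables changes by at most $b$ when one variable is changed. It then exceeds its mean by $u$ with probability at most $\exp(-2u^2/nb^2)$.

* *The $\varepsilon$-net theorem* [13]. Let $\mathcal F$ be a vector space of measurable real functions, of dimension at most $d$, on a probability space. Draw $m\ge\max(d,8/q)$ independent points. The probability that they all miss some set $\{F<0\}$, with $F\in\mathcal F$, of measure greater than $q$ is at most

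$$
2\,(2em/d)^d\,2^{-qm/2}. \tag{2}
$$

## III. Results

### A. Cages and local rigidity

For bookkeeping, label each untagged cross independently as a *scaffold* cross, with a small constant probability $\alpha$, or otherwise as a *probe*. The scaffold of site $k$ consists of the $n$ scaffold crosses that start in $Q_k=k+[-1,1]^3$. Its probes are those that start in $B(k,4)$. With probability $1-Ce^{-c_1\bar\rho}$, for some $c_1>0$,

$$
4\alpha\bar\rho\le n\le16\alpha\bar\rho,\quad\text{and each of the 64 subcubes of side }\tfrac12\text{ contains at least }n/100\text{ of them.} \tag{3}
$$

A *homothety* is a map $h(x)=\lambda x+b$. The first lemma says that the probes force the scaffold to move by a homothety, to very high accuracy.

**Lemma 1.** *For every $\beta>0$ there are $\alpha,s_0,C_0,c_1>0$ such that the following holds with probability $1-Ce^{-c_1\bar\rho}$. Let $(y_i)$ be any new positions of the scaffold and probes of a site, with diameter at most $20$. Suppose that no pair of arms with $|e\times f|\ge s_0$ has gaps of strictly opposite signs at $x$ and at $y$. Then some homothety $h$ satisfies*

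$$
|y_i-h(x_i)|\le C_0/\bar\rho\quad\text{for all but at most }\beta n\text{ scaffold crosses}. \tag{4}
$$

The proof is in the Appendix. The second lemma says that the scaffold in turn cages every nearby cross.

**Lemma 2.** *There is an absolute constant $\zeta>0$ such that the following holds, except with probability exponentially small in $n$. Take any test frame and any $p,p'\in B(k,100)$ with $|p-p'|\ge1/20$. At least $\zeta n$ scaffold crosses have an arm $e$ such that, for some test arm $f$ with $|e\times f|\ge1/2$, the gaps*

$$
(e\times f)\cdot(p-x_i),\qquad (e\times f)\cdot(p'-x_i)
$$

*have opposite signs and absolute values at least $\zeta$.*

*Proof.* Fix the test frame and $p,p'$. Choose $x$ inside $Q_k$ and off the line through $p$ and $p'$. Some test arm $f$ has $\det(f,p-x,p'-x)\ne0$. Choose $e\perp f$ in the plane spanned by $f$ and $(p+p')/2-x$. The two gaps are then opposite and nonzero.

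This persists, with a margin, for an open set of scaffold positions and frames and for a neighborhood of the test data. By compactness, finitely many such neighborhoods cover all test data. Each of the corresponding open sets contains at least half its expected share of the scaffold, except with probability exponentially small in $n$. ∎

Fix $\beta=\min(\zeta/3,10^{-3})$, and take the mesh so fine that $\sigma/2>\max(100,20/s_0)$. Call a site *good* if Eq. (3) and the conclusions of both lemmas hold. Goodness depends only on the initial crosses in $B(k,4)$ and their labels, and

$$
P(k\text{ is not good})\le Ce^{-c_1\bar\rho}. \tag{5}
$$

Consider an admissible motion. A good site *holds* at time $t$ if there is a homothety $h_k$, with ratio $\lambda_k\in[1/2,2]$, such that Eq. (4) is satisfied by $y_i=r_i(t)$ and

$$
|r_i(t)-h_k(x_i)|\le1/10\quad\text{for every cross with }x_i\in B(k,4). \tag{6}
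$$

We write $\phi_k=h_k(k)$ for the current location of the site. The times at which a site holds form a closed set. This set contains $t=0$, where we take $h_k$ to be the identity.

**Lemma 3.** *Suppose that a good site $k$ holds throughout $[0,t]$.*

*(a) If a nearest neighbor $k'$ also holds at time $t$, then*

$$
\lambda_{k'}-\lambda_k=O(1/\bar\rho),\qquad \phi_{k'}-\phi_k=\lambda_k(k'-k)+O(1/\bar\rho). \tag{7}
$$

*(b) If $|\lambda_k-1|\le1/4$ at time $t$, then $k$ holds on a longer interval.*

*(c) A cross that comes within distance $7$ of $\phi_k$ at some time in $[0,t]$ is within distance $30$ of $\phi_k$ throughout $[0,t]$.*

*Proof.* (a) By Eq. (3), the two sites together have at most $5\beta n<n/100$ exceptions to Eq. (4). Hence $Q_k\cap Q_{k'}$ contains two scaffold crosses, at distance at least $1$, that are exceptional for neither site. The two homotheties agree to $O(1/\bar\rho)$ at these two points, and therefore on $B(k,4)$.

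(b) By Eq. (6), the crosses starting in $B(k,4)$ have diameter less than $17$ up to time $t$. Their diameter stays below $20$ for a little longer. Equation (1) then shows that the relevant gaps have not reversed, so Lemma 1 supplies a homothety $h'$ at each slightly later time $t'$.

As in (a), $h'$ differs from $h_k$ by $O(1/\bar\rho)$ on $B(k,4)$ when $t'-t$ is small. Its ratio $\lambda'$ thus lies in $[1/2,2]$. For $x_j\in B(k,4)$, the point $p'=h'^{-1}(r_j(t'))$ lies in $B(k,5)$. If $|p'-x_j|\ge1/20$, Lemma 2 provides a separating scaffold cross $i$ that is not exceptional. Its gap with $j$ at time $t'$ is

$$
\lambda'(e\times f)\cdot(p'-x_i)+O(1/\bar\rho), \tag{8}
$$

which is opposite in sign to the initial gap. This contradicts admissibility. Hence $|p'-x_j|<1/20$, which gives Eq. (6).

(c) Let $r(s)$ be the position of the cross and let $s_1$ be the time of approach. Put $p(s)=h_k^{-1}(r(s))$, with $h_k$ taken at time $s$, so that $|p(s_1)-k|\le14$. Every scaffold cross stays within $4$ of $\phi_k$. Fix one of them, $j$, and take the maximal interval around $s_1$ on which $|r-r_j|\le40$.

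On this interval $p(s)\in B(k,88)$, and the cross is within $48$ of the whole scaffold. The gaps of Lemma 2 therefore cannot reverse. There are at most $2\beta n<\zeta n$ exceptions at the two times $s_1$ and $s$, so Lemma 2 and Eq. (8) give $|p(s)-p(s_1)|<1/20$. Thus $|r-\phi_k|<30$ and $|r-r_j|<34$. By continuity the interval is all of $[0,t]$. ∎

Part (b) gives a *continuation principle*. To prove that a finite set of good sites holds during a motion, it suffices to show that holding throughout $[0,t]$ implies $|\lambda_k-1|\le1/4$ at time $t$ for every site in the set.

### B. Dynamical length scale

Adding the errors in the first part of Eq. (7) would allow $\lambda_k$ to change appreciably over a distance of order $\rho$. The second part is much more restrictive. The following argument is an elementary counterpart of John's logarithmic estimate for maps of small strain [14].

**Lemma 4.** *If all sites of an axis-parallel planar square of side $2^m$ hold, their ratios $\lambda_k$ differ by at most $C(m+1)/\bar\rho$.*

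*Proof.* Let $\hat u,\hat v$ be the axes of the square. Summing Eq. (7) along $d=\hat u$, $\hat v$, or $\hat u+\hat v$ gives

$$
\phi_{k+jd}-\phi_k=j\,[\bar\lambda\, d+O(1/\bar\rho)], \tag{9}
$$

where $\bar\lambda$ is the mean ratio on the segment. In any lattice subsquare, compare the diagonal with the path along the bottom and right sides:

$$
\bar\lambda_{\rm bottom}\hat u+\bar\lambda_{\rm right}\hat v=\bar\lambda_{\rm diag}(\hat u+\hat v)+O(1/\bar\rho).
$$

The same holds for the other two sides. All four side means therefore equal the diagonal mean to $O(1/\bar\rho)$, *whatever the size of the subsquare*.

Divide a square into quarters. Adjacent quarters share a side, so their means agree to $O(1/\bar\rho)$. The bottom side of the parent consists of two sides of quarters, so its mean agrees as well. Descending through $m$ subdivisions and using Eq. (7) proves the claim. ∎

The same bound, with a larger $C$, applies to the surface of a cube, because adjacent faces share sites. It also applies to a solid cube, whose planar sections meet its surface.

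From now on we set

$$
\gamma=\delta/100,\qquad R=\text{the smallest power of two}\ \ge 2e^{c\rho}. \tag{10}
$$

We choose $c>0$ so small that each error of the form $C\ln R/\bar\rho$ below is less than $\gamma/4$. By Eq. (5), we can also arrange that all sites of any given cube of side at most $R^2$ are good with probability at least $1-\frac12e^{-c\rho}$.

**Theorem 1.** *Let $4\le L\le e^{c\rho}$. With probability at least $1-e^{-c\rho}$, the initial configuration is such that every admissible motion satisfies*

$$
|r_{ij}(t)-r_{ij}(0)|\le\delta\max(1,|r_{ij}(0)|)\quad\text{for all }i,j\text{ and all }t. \tag{11}
$$

*For a sufficiently large $C$ and $L\ge e^{C\rho}$, the probability of this property tends to zero as $\rho\to\infty$.*

*Proof.* We prove the first statement in the larger range $L\le R^2$, in mesh units. Suppose that all sites are good and hold throughout $[0,t]$, with the $h_k$ chosen periodically. Periodicity gives $\phi_{k+L\hat u}-\phi_k=L\hat u$. By Eq. (9), the mean ratio along a period is $1+O(1/\bar\rho)$. Lemma 4 then gives $|\lambda_k-1|\le\gamma$ everywhere. By continuation, all sites hold forever.

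Whenever the sites of a solid cube hold with $|\lambda_k-1|\le4\gamma$, we can sum Eq. (7) along a shortest lattice path and use Eq. (6) at its ends. For crosses starting in that cube, this yields

$$
|r_{ij}(t)-r_{ij}(0)|\le1+11\gamma\,|r_{ij}(0)|. \tag{12}
$$

Restoring the original units gives Eq. (11).

For the converse, place a number of order $(L/\sigma)^3$ of disjoint balls of radius $5\sigma$ in the box. With probability at least $e^{-C'\rho}$, a given ball contains exactly two crosses, both within $\sigma/2$ of its center. For $C$ large, such a ball exists with probability tending to one. Stretch the separation of this pair to $3\sigma$ without changing its direction. Their mutual gaps are multiplied by positive factors and they meet no other cross. The motion is admissible and violates Eq. (11). ∎

Define $\xi$ as the smallest box side for which the arrest in Eq. (11) has probability below $1/2$. Theorem 1 shows that $\ln\xi$ is of order $\rho$. This length is the same for any dynamics that respects uncrossability and keeps the frames fixed.

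### C. Cage lifetime and propensity

In a larger system there are bad sites, and periodicity no longer prevents local dilation. Conservation of particle number takes over its role. Call a lattice cube $K$ of side $R$ a *compartment* if all sites on its surface are good. Nothing is required of its interior.

**Lemma 5.** *Suppose that the surface sites of a compartment $K$ hold throughout $[0,t]$. At time $t$ there is $\mu\in[1/2,2]$, with $|\lambda_k-\mu|\le\gamma$ on the surface, and there are concentric axis-parallel cubes $K_\pm$ of sides $(\mu\pm2\gamma)R$, such that:*

* *every cross that started in $K$ is in $K_+$;*
* *every cross in $K_-$ started in $K$.*

*Proof.* Let $\Phi$ be the homothety of one surface site at time $t$, and let $\mu$ be its ratio. Lemma 4 and summation of Eq. (7) give $|\phi_k-\Phi(k)|\le\gamma R/4$ on the surface. Obtain $K_\pm$ by moving the faces of $\Phi(K)$ outward or inward by $\gamma R$.

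Split each unit square of $\partial K$ into two triangles, and attach each vertex $k$ to one of its scaffold crosses. Linear interpolation defines a continuously moving closed surface $\Sigma(s)$. Initially it is pointwise within $\sqrt3$ of $\partial K$. At time $t$ it is pointwise within $\gamma R/2$ of $\Phi(\partial K)$. At all times, each of its points is within $7$ of some $\phi_k$.

Consider a cross that starts within $\sqrt3$ of $\partial K$, or whose center ever touches $\Sigma(s)$. By Lemma 3(c) it ends within $30$ of some $\phi_k$, and hence in $K_+\setminus K_-$.

For any other cross, the winding number of $\Sigma(s)$ about its center is constant. It equals one if the cross started in $K$, and zero otherwise. At time $t$, the straight-line homotopy from $\Sigma(t)$ to $\Phi(\partial K)$ shows that the winding number is one in $K_-$ and zero outside $K_+$. ∎

A compartment can therefore only dilate if the density in a volume of order $R^3$ changes. To estimate how often this occurs, put $\ell=R^{1/2}$ and define smoothed counts in the frame of the tagged cross:

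$$
n_z=\sum_{j\ne1}\psi\!\left(\frac{r_j-r_1}{\ell}-z\right),\qquad \psi(x)=\prod_{m=1}^3\max(0,1-|x_m|),\qquad z\in\mathbb Z^3 .
$$

Let $R\le W\le e^R$ and $L\ge10^3W$. Call a configuration *uniform* if

$$
\left|\frac{n_z}{\bar\rho\ell^3}-1\right|\le R^{-1/4}\quad\text{whenever }|z|\ell\le60W. \tag{13}
$$

The translates of $\psi$ sum to one. In a uniform configuration, any axis-parallel box with sides at least $R/4$ that lies within $50W$ of cross 1 therefore has density $\bar\rho\,[1+O(R^{-1/4})]$.

**Lemma 6.** *An equilibrium Newtonian trajectory is uniform throughout $[0,e^R]$ with probability at least $1-e^{-10R}$.*

*Proof.* Let $E_z$ be the event that $n_z$ deviates by at least half the tolerance in Eq. (13). A Chernoff bound gives $P(E_z)\le2e^{-\bar\rho R/12}$. If the full tolerance is exceeded before time $e^R$, then either $E_z$ occurs initially or

$$
\int_0^{e^R}|\dot n_z|\,\mathbf 1_{E_z}\,ds\ge1 .
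$$

The Maxwell distribution gives $\langle\dot n_z^2\rangle^{1/2}\le C\bar\rho\ell^3$. By stationarity and the Cauchy–Schwarz inequality, the probability of a violation is at most

$$
P(E_z)+Ce^R\bar\rho\ell^3P(E_z)^{1/2}.
$$

There are at most $Ce^{3R}$ values of $z$. Summing over them proves the claim for large $\bar\rho$. ∎

Suppose the configuration is uniform at times $0$ and $t$, and that $K$ and $K_\pm$ lie within $50W$ of cross 1 at the respective times. Counting crosses in Lemma 5 gives

$$
(\mu-2\gamma)^3\le1+O(R^{-1/4}),\qquad(\mu+2\gamma)^3\ge1-O(R^{-1/4}).
$$

Consequently

$$
|\mu-1|\le3\gamma,\qquad|\lambda_k-1|\le4\gamma, \tag{14}
$$

which is what continuation requires.

We state the result in the iso-configurational ensemble used in Ref. [2]. Positions and frames are fixed, and only the velocities are resampled.

**Theorem 2.** *Let $t_*=\exp(e^{c\rho})$. For every $L\ge4$ there is a set of initial configurations, of probability at least $1-e^{-c\rho}$, with the following property. For each configuration in this set, with probability at least $1-1/t_*$ over the velocities,*

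$$
|r_{1j}(t)-r_{1j}(0)|\le\delta\quad\text{for all }t\le t_*\text{ and all }j\text{ with }|r_{1j}(0)|\le1 .
$$

*Proof.* In mesh units $t_*\le e^R$. The case $L\le R^2$ was covered in the proof of Theorem 1.

Otherwise take $W=R$, and let $K$ be the cube of side $R$ centered at the site nearest to $x_1$. Retain the configurations for which some labeling makes every site of the solid cube $K$ good. Discard those for which the conditional probability of losing uniformity before time $e^R$ exceeds $e^{-R}$. By Lemma 6 and Markov's inequality, the latter have probability at most $e^{-9R}$.

Consider a trajectory that stays uniform, and suppose that all sites of $K$ hold throughout $[0,t]$. Cross 1 lies in $K_+$ by Lemma 5, so Eq. (14) applies. By Lemma 4 it also applies to the interior sites. Continuation shows that all these sites hold until time $e^R$, and Eq. (12) completes the proof. ∎

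Thus the initial positions and frames alone ensure that all but an exponentially small fraction of the crosses have negligible propensity to change neighbors before $t_*$.

### D. Diffusion

Theorem 2 does not yet rule out Arrhenius diffusion. The exceptional crosses might carry the transport, or whole cages might drift. The next result controls both effects.

**Theorem 3.** *For $0\le t\le t_*$, the equilibrium mean-square displacement satisfies*

$$
\limsup_{L\to\infty}\,\langle|r_1(t)-r_1(0)|^2\rangle\le C\,\big(e^{2c\rho}+t^{4/5}\big). \tag{15}
$$

*In particular,*

$$
\limsup_{L\to\infty}\frac{\langle|r_1(t_*)-r_1(0)|^2\rangle}{6t_*}\le C\exp\!\big(-\tfrac15e^{c\rho}\big). \tag{16}
$$

*Proof.* Work in mesh units, with $W=R+t^{2/5}$ and $L\ge10^3W$.

*Step 1: compartments exist everywhere nearby.* For $z\in(R/2)\mathbb Z^3$ consider the cubes

$$
z+(j,j,j)+[-R/2,R/2]^3,\qquad j=0,1,\dots,R/8 .
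$$

A site lies on at most six of their surfaces. If none of these cubes is a compartment, there are at least $R/48$ bad sites among at most $8R^3$ sites. At least $c_2R$ of them, with $c_2=1/(48\cdot9^3)$, lie in one residue class modulo $9$.

Sites in one class are independent under the Poisson law. By Eq. (5) and the choice of $c$, this event has probability at most

$$
9^3\big(CR^3e^{-c_1\bar\rho}\big)^{c_2R}\le e^{-c_3\bar\rho R}
$$

for some $c_3>0$.

Let $G$ be the event that a compartment $K_z$ exists for every tile $z+[-R/4,R/4]^3$ meeting $x_1+[-W,W]^3$, and that the trajectory stays uniform until time $t$. A union bound and Lemma 6 give $P(G^c)\le2e^{-10R}$.

*Step 2: the compartments stay linked.* Each $K_z$ contains $z+[-3R/8,3R/8]^3$. Compartments of adjacent tiles therefore overlap in a box with sides at least $R/4$. On $G$, this box initially contains a cross.

Suppose that all these compartments hold up to some time. By Lemma 5, the initial contents of each remain in a cube $K_+$ of diameter less than $4R$. Each compartment is joined to one containing cross 1 by a chain of at most $10W/R$ compartments, in which consecutive members share a cross. All the cubes $K_+$ thus lie within $50W$ of cross 1.

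Equation (14) applies, and continuation shows that the compartments hold until time $t$. In particular, at least $W^3$ crosses stay within $50W$ of cross 1. This argument works for *every* admissible motion from the same initial configuration that stays uniform.

*Step 3: the linked group moves slowly.* Let $\omega$ be a uniform configuration without contacts. Define $S(\omega)$ as the set of crosses that remain within torus distance $50W$ of cross 1 in every admissible motion from $\omega$ that stays uniform.

Such motions can be reversed, and they can be concatenated at configurations without contacts. Hence $S(\omega)=S(\omega')$ whenever one of them joins $\omega$ to $\omega'$. In particular, $S$ is locally constant away from a null set, and so is measurable. On $G$, the set $S$ is the same at almost every time of the trajectory, and $|S|\ge W^3$ by Step 2.

Let $V$ be the mean velocity of the crosses in $S(\omega)$ when $\omega$ is uniform and $|S(\omega)|\ge W^3$. Set $V=0$ otherwise. The set $S$ depends only on the *current* positions and frames, which in equilibrium are independent of the current velocities. Therefore $\langle|V|^2\rangle\le3/W^3$ at every time.

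On $G$, cross 1 stays within $50W$ of the center of mass of $S$, where we use the periodic images nearest to cross 1. Hence

$$
|r_1(t)-r_1(0)|\le100W+\int_0^t|V|\,ds .
$$

The event $G$ thus contributes at most $CW^2+6t^2/W^3$ to the mean-square displacement.

Stationarity also gives $\langle|r_1(t)-r_1(0)|^4\rangle\le15t^4$. The complement of $G$ therefore contributes at most $\sqrt{15}\,t^2P(G^c)^{1/2}\le1$. Inserting $W=R+t^{2/5}$ proves Eq. (15), and setting $t=t_*$ gives Eq. (16). ∎

The strong-glass description asserts an Arrhenius diffusivity that is reached after an Arrhenius time. It requires $\langle\Delta r^2(t)\rangle\ge e^{-A\rho}t$ for all $t\ge e^{A\rho}$, with some fixed $A$. Equation (16) rules this out at large density for every $A$.

## IV. Concluding remarks

Uncrossability alone makes the dense gas of crosses locally rigid up to translations and dilations. The dilation factor can vary only logarithmically with distance, which produces a length that is exponential in density. The rarity of density fluctuations on that length then produces a doubly exponential time. Cavities of fixed volume do occur with Arrhenius probability, but Theorem 3 shows that they cannot sustain Arrhenius diffusion.

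The two features that seemed to conflict in Ref. [2] therefore coexist at high density. Rearrangements are rare and confined to compartments, while the system size matters up to an exponentially large length. That length belongs to the immobile network, so it need not show up in the size of mobile clusters. This supports the analogy with elasticity suggested in Ref. [2].

The results have three limitations. First, they are asymptotic and the constants are not optimized. They do not contradict the fits at $\rho\le20$, locate the crossover, or compute the four-point susceptibility at the simulated densities. Second, Eq. (16) bounds the running diffusivity at $t_*$. It bounds the infinite-time coefficient only if diffusive behavior has set in by then. Third, we prove no matching upper bound on the cage lifetime, and the converse in Theorem 1 establishes only that some rearrangement is possible. The true slowdown could be stronger than the one proved here.

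## Appendix: Proof of Lemma 1

A probe arm threaded through a small triangle formed by three scaffold arms imposes one linear inequality on their positions. We show that these inequalities force almost all gaps to scale by a common factor. The conclusion resembles the parallel rigidity of frameworks with prescribed bond directions [15], although here only signs are prescribed.

Place the site at the origin and condition on $n$, in the range of Eq. (3). The scaffold crosses $1,\dots,n$ are then independent. Put $\beta'=\beta/24$ and $\varepsilon=\kappa/n$. We choose small constants in the order $\theta,\kappa,\alpha$. In Steps 1–3, the constants $C,C_1,c_4,s_0$ depend only on $\theta$.

**1. Regular triples.** For positions $y$, define

$$
G_1^{ij}(y)=(e_i^2\times e_j^3)\cdot(y_i-y_j),
$$

and define $G_2^{ij}$ and $G_3^{ij}$ by cyclic permutation of $1,2,3$. For an ordered triple $\tau=(i,j,k)$ of distinct crosses, use the arms $d_1=e_i^1$, $d_2=e_j^2$, $d_3=e_k^3$. Call $\tau$ *regular* if the five numbers

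$$
\det(d_1,d_2,d_3),\quad G_1^{jk}(x),\quad G_2^{ki}(x),\quad G_3^{ij}(x),\quad \det(e_i^2\times e_j^3,\ e_i^3\times e_j^1,\ e_i^1\times e_j^2) \tag{A1}
$$

all have absolute value at least $\theta$.

Each of these is a nonzero analytic function; the last equals one for identical frames. They are thus almost surely nonzero. For small $\theta$ and large $n$, the expected fraction of the $n^3$ triples that are not regular is below $\beta'/2$. Changing one cross alters this fraction by at most $3/n$. It is therefore below $\beta'$, except with probability exponentially small in $n$.

**2. The constraint imposed by one probe.** Fix a regular triple and use $(d_1,d_2,d_3)$ as an oblique basis. Let $X,Y,Z$ be the coordinate vectors of the three centers, and put

$$
g=(Y_1-Z_1,\ Z_2-X_2,\ X_3-Y_3)=\frac{(G_1^{jk},\,G_2^{ki},\,G_3^{ij})}{\det(d_1,d_2,d_3)}.
$$

Initially $\theta\le|g_m|\le C$.

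Consider a line through $q$ with direction $(1/w_1,1/w_2,1/w_3)$. Up to nonzero factors that depend only on directions, its gaps with the three arms are

$$
\begin{aligned}
u_1&=w_3(X_3-q_3)-w_2(X_2-q_2),\\
u_2&=w_1(Y_1-q_1)-w_3(Y_3-q_3),\\
u_3&=w_2(Z_2-q_2)-w_1(Z_1-q_1).
\end{aligned}
$$

Their sum does not depend on the position of the line:

$$
u:=u_1+u_2+u_3=w\cdot g .
$$

Suppose that the three $u_m$ initially have the same sign and that none is reversed. Wherever the line has moved, the new gap vector $g'$ must then obey

$$
\operatorname{sgn}(u)\;w\cdot g'\ge0, \tag{A2}
$$

where $u$ is the initial value. This inequality is linear in the new scaffold positions.

We now construct many such lines. Choose an interval $I\subset[X_1-1,X_1+1]$ of length $1/4$, at distance at least $1/4$ from both $Y_1$ and $Z_1$. Such an interval exists, and we take the leftmost one. For $s\in I$ and $(u_1,u_2,u_3)\in(0,\varepsilon)^3\cup(-\varepsilon,0)^3$, set

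$$
w=\Big(1,\ \frac{Z_1-s+u}{g_2},\ \frac{s-Y_1}{g_3}\Big),\qquad q=\Big(s,\ X_2+\frac{u-u_3}{w_2},\ X_3+\frac{u_2}{w_3}\Big). \tag{A3}
$$

Substitution shows that this line has the prescribed $u_m$. All $|w_m|$ are bounded above and below. The sine of the angle between the line and each $d_m$ is therefore at least some $s_0>0$, and the line passes within $C\varepsilon$ of each of the three scaffold lines. The map $(s,u,u_2,u_3)\mapsto(w_3,w_2,q_3,q_2)$ is triangular and injective, with Jacobian bounded above and below.

As an additional label, give each probe one of six colors uniformly at random. The colors correspond to the six possible orders of three distinct indices. Let $\nu$ be the probability law of one probe in $B(0,4)$. Let $P_\tau$ be the set of probe states such that:

* the first arm lies on one of the lines (A3);
* the center is within $1/2$ of $q$;
* the color matches the order of $i,j,k$.

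These centers do lie in $B(0,4)$, because $q$ is within $1+O(\varepsilon)$ of $x_i$. By the Jacobian bounds, $\nu(P_\tau)\le C\varepsilon^3$. If we fix the sign of the $u_m$ and restrict $s$ to any quarter of $I$, the remaining measure is at least $c_4\varepsilon^3$. For triples that are not regular we set $P_\tau=\emptyset$.

Now take new positions $y$ of diameter at most $20$. The ratios $\eta_m=g_m'/g_m$ are bounded by a constant. Equation (A3) gives

$$
w\cdot g'=F(s)+u\eta_2,\qquad F(s)=(\eta_1-\eta_2)g_1+(\eta_3-\eta_2)(s-Y_1),
$$

where $|u\eta_2|\le C_1\varepsilon$. Call the regular triple *tight* for $y$ if $|F|\le2C_1\varepsilon$ on $I$, and *loose* otherwise. For a tight triple, the slope and the value of $F$ give

$$
|\eta_1-\eta_2|+|\eta_3-\eta_2|\le C\varepsilon. \tag{A4}
$$

For a loose triple, the affine function $F$ has constant sign and $|F|>C_1\varepsilon$ on one of the two end quarters of $I$. Choose the $u_m$ with the opposite sign. We obtain a subset of $P_\tau$, of measure at least $c_4\varepsilon^3$, on which Eq. (A2) is violated.

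**3. The sets $P_\tau$ barely overlap.** Define

$$
\Lambda=\sum_\tau\nu(P_\tau)-\nu\Big(\bigcup_\tau P_\tau\Big)\le\sum_\tau\nu\Big(P_\tau\cap\bigcup_{\tau'\ne\tau}P_{\tau'}\Big).
$$

Different orderings of the same three crosses have different colors. A probe in $P_\tau\cap P_{\tau'}$ must therefore have its line within $C\varepsilon$ of an arm line of some cross outside $\tau$. Given $\tau$ and the probe, each other cross has probability at most $C\varepsilon$ of doing this, since its center is uniform. Hence

$$
\langle\Lambda\rangle\le Cn^3\varepsilon^3\cdot n\varepsilon=C\kappa^4 .
$$

Changing one cross affects at most $3n^2$ of the sets $P_\tau$, and so changes $\Lambda$ by at most $C\kappa^3/n$. By bounded differences, $\Lambda\le(C+1)\kappa^4$ except with probability exponentially small in $n$. Fix $\kappa$ so small that this implies

$$
\Lambda<q_0:=\tfrac12c_4\beta'\kappa^3 .
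$$

**4. The actual probes exclude all loose deformations at once.** Condition on a scaffold satisfying the bounds of Steps 1 and 3. Assign each probe state $z\in\bigcup_\tau P_\tau$ to the first triple whose set contains it. Let $F_y(z)$ be the left side of Eq. (A2) for that triple, and set $F_y(z)=0$ outside the union. As $y$ ranges over $\mathbb R^{3n}$, these functions form a vector space of dimension at most $d=3n$.

Suppose that $y$ has diameter at most $20$ and more than $\beta'n^3$ loose triples. The assignment discards a total measure $\Lambda$ from the sets $P_\tau$, so

$$
\nu\{F_y<0\}\ge c_4\beta'n^3\varepsilon^3-\Lambda>q_0 .
$$

For $\alpha\le1/2$ there are $m\ge100\bar\rho$ probes, except with probability exponentially small in $\bar\rho$. They are independent of the scaffold, and $m/d\ge2/\alpha$. Choose $\alpha$ so small that $(2em/d)^d\le2^{q_0m/4}$.

By Eq. (2), except with probability $2\cdot2^{-q_0m/4}$, every such set $\{F_y<0\}$ contains an actual probe. But an actual probe cannot violate Eq. (A2) unless one of its gaps is reversed. Every $y$ allowed in Lemma 1 therefore has at least $(1-2\beta')n^3$ tight triples.

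**5. A common scale factor.** Fix such a $y$. Choose six indices independently and uniformly, and consider the triples

$$
(i,j,k),\quad(i,j,k'),\quad(i,j',k'),\quad(i',j',k').
$$

All four are tight with probability at least $1-8\beta'$. Consecutive triples share the gaps $G_3^{ij}$, $G_2^{k'i}$, and $G_1^{j'k'}$, respectively. The ratios $\eta_m=G_m(y)/G_m(x)$ do not depend on the oblique basis. By Eq. (A4), all ratios in such a chain agree to $O(\varepsilon)$.

Fix $(i',j',k')$ for which the conditional probability is at least $1-8\beta'$, and let $\lambda$ be one of its ratios. For at least a fraction $1-8\beta'$ of the triples $(i,j,k)$, the triple is regular and its three gaps evaluated at $y-\lambda x$ are $O(\varepsilon)$.

Project this set of triples onto each of its three pairs of indices, and intersect the three resulting sets of ordered pairs. For at least a fraction $1-24\beta'=1-\beta$ of the pairs $(i,j)$, we obtain

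$$
G_m^{ij}(y-\lambda x)=O(\varepsilon),\qquad m=1,2,3,
$$

and the last determinant in Eq. (A1) has absolute value at least $\theta$. Inverting these three linear equations gives

$$
|(y_i-\lambda x_i)-(y_j-\lambda x_j)|\le C\varepsilon .
$$

For some $j$ this holds for at least $(1-\beta)n$ values of $i$. Take $h(x)=\lambda x+y_j-\lambda x_j$. Since $\varepsilon=\kappa/n=O(1/\bar\rho)$, this is Eq. (4). ∎
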